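# Convergence to steady states for $u_t=\Delta_pu+|\nabla u|^q$ in a ball: a short proof without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\ge2$ and $0<q<p-1$. Barles, Laurençot and Stinner proved that non-negative radial solutions of $u_t=\Delta_pu+|\nabla u|^q$ in a ball, with zero Dirichlet data, converge uniformly to one member of an explicit family of steady states. We give a short proof that uses only the parabolic comparison principle and explicit barriers. It needs no symmetry or sign condition on the initial datum, and it yields the classification of steady states as a corollary.

## 1. Introduction

Let $B_R(y)$ denote the open ball in $\mathbb R^N$, and put $B_R=B_R(0)$, $B=B_1$ and $B_0=\emptyset$. Throughout,
$$N\ge2,\qquad p\ge2,\qquad 0<q<p-1,\qquad Qz:=\Delta_pz+|\nabla z|^q .$$
We consider
$$u_t=Qu\ \text{ in }B\times(0,\infty),\qquad u=0\ \text{ on }\partial B\times(0,\infty),\qquad u(\cdot,0)=u_0. \tag{P}$$
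As in [1], a solution is a viscosity solution $u\in C(\bar B\times[0,\infty))$ that takes the data pointwise. Set
$$k=p-1-q,\qquad \beta=1+\frac{(N-1)k}{p-1}>1,\qquad c_0=\Big(\frac{k}{(p-1)\beta}\Big)^{1/k}.$$
For $\theta\in[0,1]$ define
$$W_\theta(r)=c_0\int_0^r\big[\rho^{1-\beta}(\rho^\beta-\theta^\beta)_+\big]^{1/k}\,d\rho,\qquad w_\theta(x)=W_\theta(1)-W_\theta(|x|).$$
The function $W_\theta$ vanishes on $[0,\theta]$ and is strictly increasing afterwards. Thus $w_\theta$ is constant on its *core* $B_\theta$. The height $w_\theta(0)$ is continuous and strictly decreasing in $\theta$, and $w_1\equiv0$.

These are the steady states of [1]. (In the arXiv version of [1], the definition of $c_0$ has the misprint $p-q$ for $p-1$. The computations in Section 2 there give the value above.)

**Theorem.** *Let $u_0$ be Lipschitz on $\bar B$ with $u_0=0$ on $\partial B$, and let $u$ be the solution of* (P). *There is a unique $\vartheta\in[0,1]$ such that*
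$$\lim_{t\to\infty}\|u(\cdot,t)-w_\vartheta\|_{C(\bar B)}=0 .$$
*If $u_0\ge0$ and $u_0\not\equiv0$, then $\vartheta<1$.*

Applying the theorem to a time-independent solution gives the following.

**Corollary.** *Every Lipschitz viscosity solution of $Qw=0$ in $B$ with $w=0$ on $\partial B$ is one of the $w_\theta$.*

### Previous results

Non-uniqueness of steady states for such equations goes back to Barles, Díaz and Díaz [2]. In dimension one, convergence was proved with a Lyapunov functional by Laurençot [7] for $p=2$, and by Stinner [8] for degenerate diffusion. The question in higher dimensions was raised, for $p=2$, in [4].

For $N\ge2$, the best result I know is due to Barles, Laurençot and Stinner. They prove the theorem for radial non-negative $u_0\not\equiv0$ [1, Theorem 1.2], and the corollary for radial non-increasing $w$ [1, Theorem 1.1]. I know of no other proof. Theirs has three parts:

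1. They classify radial monotone steady states by establishing an almost-everywhere first integral for viscosity solutions.
2. They regularize the equation, apply classical quasilinear theory, and differentiate the regularized equation. This gives gradient bounds and the asymptotic monotonicity $u_r\le o(1)$.
3. They compare rescaled half-relaxed limits, using a strict supersolution lemma and an elliptic comparison theorem.

### What is new

The proof below needs none of these three parts, and it removes the symmetry, monotonicity and sign assumptions.

The idea is to let the single number $m=\liminf_{t\to\infty}u(0,t)$ select the limit, through $w_\vartheta(0)=m$. A lower barrier gives $\liminf u\ge w_\vartheta$, with equality on the core. A small stationary bump placed under $u$ on the core would stay under $u$ forever and raise $\liminf u$. Hence $\limsup u=m$ on the core as well. An upper barrier outside the core finishes the proof.

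Some ingredients are borrowed. The use of upper and lower limits follows [3] and [1], although pointwise limits suffice here. Identity (1) is a form of the first integral in [1, Section 2], which is also perturbed there to build test functions. The cone barrier and the positivity argument in Step 5 appear in [1, Section 3]. The translation argument in Lemma 1 is standard, and Step 2 follows the classical proof of the strong minimum principle.

## 2. Preliminaries

**Comparison.** We have $Qz=-F(\nabla z,D^2z)$, where $F$ is continuous, degenerate elliptic and independent of $(x,t,z)$. The only external result used in the proof is the standard comparison principle for such equations; see [5, Theorem 8.2 and its proof] or [6, Theorem 2.1].

> **(CP)** Let $D$ be a bounded open set. Let $v$ be an upper semicontinuous subsolution and $z$ a lower semicontinuous supersolution of $u_t=Qu$ in $D\times(T,\infty)$, both defined on $\bar D\times[T,\infty)$. If $v\le z$ on $\bar D\times\{T\}$ and on $\partial D\times[T,\infty)$, then $v\le z$ on $\bar D\times[T,\infty)$.

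This is the principle that makes the solution of (P) unique, in [1] as well. For completeness, existence is recalled in Section 5.

We say that $\psi$ has a *peak* at $0$ if $\psi(x)=\psi(0)-a|x|+o(|x|)$ with $a>0$. No smooth function touches $\psi$ from below at a peak. So the supersolution condition for $\psi$, and the subsolution condition for $-\psi$, hold there vacuously.

**A radial identity.** Let $\psi$ be a function of $r=|x-y|>0$ with slope
$$-\psi'(r)=s(r):=c_0\big[r^{1-\beta}h(r)\big]^{1/k},$$
where $h$ is smooth and positive. We say that $h$ *generates* $\psi$. Then $r^{N-1}s^{p-1}=c_0^{p-1}h^{(p-1)/k}$, and therefore
$$\Delta_p\psi=-r^{1-N}(r^{N-1}s^{p-1})'=-\frac{p-1}{k}\,s^{p-1}\,\frac{h'}{h}.$$
Since $s^{p-1}=s^q\,c_0^k\,r^{1-\beta}h$, we obtain
$$Q\psi=s^q\Big(1-\frac{h'(r)}{\beta r^{\beta-1}}\Big). \tag{1}$$

In particular, each $C^1$ function $c-W_\theta(|x-y|)$ is a stationary solution. For $r>\theta$, take $h=r^\beta-\theta^\beta$ in (1). For $r\le\theta$ the gradient vanishes. If $p>2$, this suffices because $F(0,\cdot)=0$. If $p=2$, then $1/k>1$, so the function is $C^2$ and its Hessian vanishes there too.

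## 3. Four comparison lemmas

Let $L=\max\{1,\operatorname{Lip}u_0\}$.

**Lemma 1.** *For every $t\ge0$, the function $u(\cdot,t)$ is $L$-Lipschitz.*

*Proof.* The cone $z=L(1-|x|)$ has a peak at $0$. For $0<|x|<1$ we have $Q(\pm z)=L^q\mp(N-1)L^{p-1}/|x|$, so $Qz\le0\le Q(-z)$. By (CP), $|u|\le z$.

Fix $e\in\mathbb R^N$ and let $D=B\cap(B-e)$. If $x\in\partial D$, one of the points $x$, $x+e$ lies on $\partial B$, and the other is within $|e|$ of $\partial B$. Hence
$$u(x+e,t)\le u(x,t)+L|e|$$
on $\partial D$. This also holds at $t=0$. Both sides solve the equation, so by (CP) it holds in $\bar D$ for all $t$. ∎

Define
$$\underline u(x)=\liminf_{t\to\infty}u(x,t),\qquad \overline u(x)=\limsup_{t\to\infty}u(x,t).$$
Both functions are $L$-Lipschitz and vanish on $\partial B$. Using Lemma 1 and a finite net in $\bar B$, we get for every $\eta>0$
$$\underline u-\eta\le u(\cdot,t)\le\overline u+\eta\quad\text{on }\bar B\text{ for all large }t. \tag{2}$$

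**Lemma 2.** *Let $D\subset B$ be open, $\psi\in C(\bar D)\cap C^2(D)$ and $\delta>0$.*

*(a) If $Q\psi\ge\delta$ in $D$, then $\underline u-\psi$ attains its minimum over $\bar D$ on $\partial D$.*

*(b) If $Q\psi\le-\delta$ in $D$, then $\overline u-\psi$ attains its maximum over $\bar D$ on $\partial D$. Here $\psi$ may have a peak at $0$, with smoothness and the inequality required only in $D\setminus\{0\}$.*

*Proof.* (a) After adding a constant to $\psi$, assume $\min_{\partial D}(\underline u-\psi)=0$. Given $\eta>0$, choose $T$ so that (2) holds for $t\ge T$. Then choose $A>0$ with $\psi-A\le u(\cdot,T)$ on $\bar D$. The function
$$v=\psi-\eta-Ae^{-\delta(t-T)/A}$$
satisfies $v_t\le\delta\le Qv$ for $t\ge T$. It lies below $u$ at $t=T$ and on $\partial D\times[T,\infty)$. By (CP), $v\le u$. Letting $t\to\infty$ and then $\eta\to0$ gives $\psi\le\underline u$ in $D$.

(b) Argue in the same way with the supersolution $\psi+\eta+Ae^{-\delta(t-T)/A}$. ∎

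The conclusions of Lemma 2 pass to uniform limits of the functions $\psi$. We apply this to two perturbations of $h=(r^\beta-\theta^\beta)_+$.

**Lemma 3 (lower bound).** *Let $B_R(y)\subset B$ and $\varphi(x)=c-W_\theta(|x-y|)$. If $\underline u\ge\varphi$ at $y$ and on $\partial B_R(y)$, then $\underline u\ge\varphi$ in $B_R(y)$.*

*Proof.* Fix $0<\rho<R$ and let $D=\{\rho<|x-y|<R\}$. Put $\tau=r^\beta-\theta^\beta$. Let $\psi_\varepsilon$ be generated by
$$h=\tfrac12\big(\tau+\sqrt{\tau^2+\varepsilon^2}\big),$$
with $\psi_\varepsilon=\varphi$ at $r=R$. We have $h>0$ and $h'<\tau'=\beta r^{\beta-1}$. By (1), $Q\psi_\varepsilon$ is positive on the compact set $\bar D$, so Lemma 2(a) applies.

As $\varepsilon\to0$, we have $h\to\tau_+$ and hence $\psi_\varepsilon\to\varphi$, uniformly on $\bar D$. Therefore $\min_{\bar D}(\underline u-\varphi)=\min_{\partial D}(\underline u-\varphi)$. Now let $\rho\to0$ and use the continuity of $\underline u-\varphi$ at $y$. ∎

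**Lemma 4 (upper bound).** *If $\overline u\le w_\theta$ in $B_\theta$, then $\overline u\le w_\theta$ in $B$. In particular, $\overline u\le w_0$ always holds.*

*Proof.* We may assume $\theta<1$. Let $D=\{\theta<|x|<1\}$ if $\theta>0$, and $D=B$ if $\theta=0$. In both cases $\overline u\le w_\theta$ on $\partial D$. With $r=|x|$, let $\psi_\varepsilon$ be generated by
$$h=r^\beta-\theta^\beta+\varepsilon r^{\beta-1},$$
with $\psi_\varepsilon=0$ at $r=1$. Its slope is
$$s=c_0\big(r-\theta^\beta r^{1-\beta}+\varepsilon\big)^{1/k}\ge c_0\varepsilon^{1/k}.$$
If $\theta=0$, it has a peak at $0$. For $\theta<r<1$, identity (1) gives
$$Q\psi_\varepsilon=-s^q\,\frac{\varepsilon(\beta-1)}{\beta r}\le-\big(c_0\varepsilon^{1/k}\big)^q\,\frac{\varepsilon(\beta-1)}{\beta}<0 .$$
So Lemma 2(b) applies. Since $\psi_\varepsilon\to w_\theta$ uniformly on $\bar D$, we get $\overline u\le w_\theta$ in $D$. ∎

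## 4. Proof of the theorem

**Step 1: choice of $\vartheta$.** Put $m=\underline u(0)$. Lemma 2(a) with $\psi=\varepsilon x_1$, for which $Q\psi=\varepsilon^q$, gives $m\ge-\varepsilon$ for every $\varepsilon>0$. Lemma 4 gives $m\le w_0(0)$. Hence $m=w_\vartheta(0)$ for some $\vartheta\in[0,1]$. Lemma 3, applied in $B$, yields
$$\underline u\ge w_\vartheta\quad\text{in }B. \tag{3}$$
In particular, $\underline u\ge m$ on $\bar B_\vartheta$. If $\vartheta=0$, Steps 2 and 3 are vacuous.

**Step 2: $\underline u=m$ in $B_\vartheta$.** Let $Z$ be the open set $\{x\in B_\vartheta:\underline u(x)>m\}$. Suppose $y\in Z$, and put $R=\vartheta-|y|$. Choose $\theta<R$ so close to $R$ that $m+W_\theta(R)\le\underline u(y)$. Lemma 3 gives
$$\underline u(x)\ge m+W_\theta(R)-W_\theta(|x-y|)>m\qquad\text{for }x\in B_R(y).$$
Thus $y\in Z$ implies $B_{\vartheta-|y|}(y)\subset Z$, so $Z$ is also closed in $B_\vartheta$. Since $0\notin Z$, the set $Z$ is empty.

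**Step 3: $\overline u=m$ in $B_\vartheta$.** Suppose $\overline u(y)>m$ for some $y\in B_\vartheta$. Choose $0<R<\vartheta-|y|$ so small that $\eta:=W_0(R)/2$ satisfies $m+\eta+LR<\overline u(y)$. By (2), (3) and the definition of $\overline u(y)$, there is a time $T$ such that
$$u\ge m-\eta\ \text{ on }\bar B_R(y)\times[T,\infty),\qquad u(y,T)\ge m+\eta+LR .$$
By Lemma 1, $u(\cdot,T)\ge m+\eta$ on $\bar B_R(y)$.

The stationary solution $m+\eta-W_0(|x-y|)$ is at most $m+\eta$, and it equals $m-\eta$ on $\partial B_R(y)$. By (CP), it stays below $u$ in $B_R(y)$ for all $t\ge T$. Hence $\underline u(y)\ge m+\eta$, contradicting Step 2.

**Step 4: convergence.** By Step 3 and Lemma 4, $\overline u\le w_\vartheta$ in $B$. Together with (3), this gives $\underline u=\overline u=w_\vartheta$. By (2), $u(\cdot,t)\to w_\vartheta$ uniformly on $\bar B$. The parameter $\vartheta$ is unique because $\theta\mapsto w_\theta(0)$ is injective.

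**Step 5: the limit is non-zero.** Suppose $u_0\ge0$ and $u_0(y)>0$ for some $y\in B$. Then $u\ge0$ by (CP). Choose $R>0$ so small that $B_R(y)\subset B$ and $u_0\ge W_0(R)$ on $B_R(y)$. By (CP),
$$u(x,t)\ge W_0(R)-W_0(|x-y|)\qquad\text{in }B_R(y)\times[0,\infty).$$
Hence $w_\vartheta(y)\ge W_0(R)>0$, and so $\vartheta<1$. ∎

## 5. A note on existence

The existence of $u$ does not require [1] either. Take smooth functions $\phi_n$ with $|\phi_n-u_0|\le1/n$ on $\bar B$, and let $C_n=\max_{\bar B}|Q\phi_n|$. Consider
$$\pm L(1-|x|)\qquad\text{and}\qquad \phi_n\pm\big(1/n+C_nt\big).$$
With the plus sign, these are supersolutions lying above the data on the parabolic boundary. With the minus sign, they are subsolutions lying below the data. At each point of the parabolic boundary they approximate the data arbitrarily well from both sides.

Perron's method [5, Sections 4 and 8], together with (CP), therefore gives a unique continuous solution of (P). By uniqueness, this solution is radial when $u_0$ is radial. The theorem thus contains [1, Theorem 1.2] in full.
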